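# A short proof of the Russo–Seymour–Welsh estimate for random walk on percolation clusters and Delaunay triangulations

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ray and Yu proved that simple random walk on the supercritical percolation cluster of $\mathbb Z^2$, or on the Poisson–Delaunay triangulation, crosses a rectangle of size $n$ with uniformly positive probability, except on a set of environments of probability at most $e^{-cn^\alpha}$. Their proof uses Barlow's Gaussian heat kernel bounds. We give a short elementary proof that treats both graphs at once and uses no heat kernel, Poincaré or isoperimetric inequality. It also gives $\alpha=1$, which is optimal for percolation.

## 1. Introduction

For $n\ge1$ let

$$
R=R_n=[-3n,3n]\times[-n,n],
$$

and let $B_1$ and $B_2$ be the closed axis-parallel squares of side $n$ centred at $(-2n,0)$ and $(2n,0)$. Given a graph with vertices in the plane, call $R_n$ **$\kappa$-crossable** if simple random walk started at any vertex in $B_1$ visits $B_2$ before leaving $R_n$ with probability at least $\kappa$. We consider two random graphs:

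- **(P)** the infinite cluster of Bernoulli bond percolation on $\mathbb Z^2$ with parameter $p>1/2$;
- **(D)** the Delaunay triangulation of a Poisson process $\Pi$ of intensity 1 in $\mathbb R^2$, in which two points are adjacent if their Voronoi cells share an edge. (In [RY] this is called the Voronoi triangulation.)

**Theorem.** *In each of the models (P) and (D) there are constants $\kappa,c\in(0,1]$ such that*

$$
\mathbb P(R_n\text{ is }\kappa\text{-crossable})\ \ge\ 1-e^{-cn}\qquad\text{for all }n\ge1 .
$$

### Previous results

Berestycki, Laslier and Ray [BLR] assumed crossability at all locations and all large scales in their work on dimers and uniform spanning trees. That assumption fails for random graphs such as these. The main result of Ray and Yu [RY, Theorems 3.1 and 4.1] is a substitute for it: the Theorem above, with $1-e^{-cn^\alpha}$ on the right for some unspecified $\alpha\in(0,1]$. Their applications to spanning trees and dimers take this estimate as a hypothesis, and we do not revisit them.

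The proof in [RY] chains lower bounds for the killed heat kernel. These come from Barlow's two-sided Gaussian estimates [Ba], which require volume bounds and a Poincaré inequality in all balls down to a mesoscopic scale. For (P), those requirements are supplied by Barlow's renormalisation and by the chemical distance estimates of Antal and Pisztora [AP]. For (D), Ray and Yu prove a comparison of graph and Euclidean distances and a quantitative isoperimetric inequality, using [AP] and the domination theorem of [LSS].

Sapozhnikov [Sa] verifies Barlow's conditions for a wide class of percolation models by a multiscale argument, with a weaker tail bound. I know of no earlier proof of the crossing estimate for both graphs that avoids this machinery.

### What is new

We replace the heat kernel theory by one deterministic inequality, Lemma 1, which holds on arbitrary locally finite graphs. Applying it requires only a count of the vertices in $R$ and the existence, in two annuli, of circuits that avoid any prescribed set of $\delta n$ points. The same percolation lemma provides these circuits in both models. Everything happens at the single scale $n$, which is why the exponent improves to $\alpha=1$.

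Apart from textbook facts about planar graphs and Voronoi cells, we use one outside result. Say that two faces of $\mathbb Z^2$ are *dual-connected* if one can be reached from the other by crossing only closed edges.

**Kesten's theorem** ([Ke]; see also [Gr, Theorems 5.4 and 11.11]). *For bond percolation on $\mathbb Z^2$ with parameter $q>1/2$ there are $C,b>0$ such that, for all $r\geq 1$, a given face is dual-connected to some face at $\ell^\infty$-distance at least $r$ with probability at most $Ce^{-br}$.*

This is the quantitative form of $p_c\le 1/2$. For (D) we need only the case $q=4/5$, where counting self-avoiding paths gives the bound $(4/5)^r$.

The ingredients of the proof have classical sources. The energy bound for the logarithm of a superharmonic function is a discrete form of Moser's [Mo]. In the continuum, it is known that in the critical dimension this bound and the maximum principle give Harnack's inequality without iteration; see Granlund [Gra], and [BS, Proposition 1] for a related planar argument. Lemma 1 is a graph version of that idea, with cuts in place of circles. Lemma 2 is the sprinkling argument of [ACCFR]; compare [Gr, Theorem 2.45 and Lemma 11.22]. Following the Voronoi cells along a curve, as in Lemma 3, is a standard device that also appears in [RY, Lemma 4.3].

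## 2. A deterministic bound on hitting probabilities

For a set $K$ of vertices, $E(K)$ denotes the set of edges with both endpoints in $K$.

**Lemma 1.** *Let $G=(V,E)$ be a locally finite graph, let $U\subset V$ be finite, and let $B,K\subset U$. Let $x\in U$ lie in an infinite component of $G$. Suppose that for some integer $k\ge1$:*

- **(a)** *every path from $K$ to $V\setminus U$ has more than $k$ edges;*
- **(b)** *for every path $\gamma$ from $x$ to $V\setminus U$ and every set $Z$ of at most $k$ vertices, some path with all its vertices in $K\setminus Z$ joins $\gamma$ to $B$.*

*Then, with $M=|E(U)|$, simple random walk from $x$ visits $B$ before leaving $U$ with probability at least $\exp(-M/k^2)$.*

**Proof.** Discard the components that do not contain $x$. Let $g(v)$ be the probability that the walk from $v$ visits $B$ before $V\setminus U$. Fix $\varepsilon>0$ and put

$$
h=g+\varepsilon,\qquad f=\log h .
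$$

The function $h$ is harmonic on $U\setminus B$ and takes its maximal value $1+\varepsilon$ on $B$. So it is superharmonic on $U$, that is, $\sum_{v\sim u}(h(u)-h(v))\ge0$ for all $u\in U$.

*Step 1: $f$ has small energy in $K$.* Let $\varphi(v)=\max\{0,\,1-d(v,K)/k\}$, where $d$ is the graph distance. By (a), if $\varphi(u)>0$ then $u$ and all its neighbours lie in $U$. Grouping terms by edges and completing the square gives

$$
\begin{aligned}
0&\le\sum_{u\in U}\frac{\varphi(u)^2}{h(u)}\sum_{v\sim u}\bigl(h(u)-h(v)\bigr)\\
&=\sum_{uv\in E(U)}\left[\bigl(\varphi(u)-\varphi(v)\bigr)^2-\left(\varphi(u)\sqrt{\tfrac{h(v)}{h(u)}}-\varphi(v)\sqrt{\tfrac{h(u)}{h(v)}}\right)^{2}\right].
\end{aligned}
$$

The first square is always at most $1/k^2$. For $uv\in E(K)$ we have $\varphi(u)=\varphi(v)=1$, so the second square equals $4\sinh^2\frac{f(u)-f(v)}2$, which is at least $(f(u)-f(v))^2$. Hence

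$$
\sum_{uv\in E(K)}\bigl(f(u)-f(v)\bigr)^2\le \frac M{k^2}. \tag{1}
$$

*Step 2: there is a path $\gamma$ from $x$ to $V\setminus U$ on which $f\le f(x)$.* Let $W$ be the connected component of $x$ in $\{v:h(v)\le h(x)\}$, and suppose that $W\subset U$. Then $W$ is finite, so the walk from $x$ leaves it almost surely, and does so at a vertex where $h>h(x)$. This contradicts optional stopping, because $h$ evaluated along the walk is a bounded supermartingale up to that time. So $W$ meets $V\setminus U$, and $\gamma$ exists.

*Step 3: every level of $f$ is crossed by many edges.* For $f(x)<t<\log(1+\varepsilon)$, let $C_t$ be the set of edges $uv\in E(K)$ with $f(u)\le t<f(v)$. Since $f<t$ on $\gamma$ and $f>t$ on $B$, every path in $K$ from $\gamma$ to $B$ uses an edge of $C_t$. Therefore $|C_t|>k$: otherwise, choosing one endpoint of each edge of $C_t$ would give a set $Z$ violating (b).

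Integrate over $t$, then use Cauchy–Schwarz and (1):

$$
k\log\frac{1+\varepsilon}{g(x)+\varepsilon}
\le\int_{f(x)}^{\log(1+\varepsilon)}|C_t|\,dt
\le\sum_{uv\in E(K)}|f(u)-f(v)|
\le\sqrt{M\cdot\frac M{k^2}}=\frac Mk .
$$

Letting $\varepsilon\to0$ gives $g(x)\ge\exp(-M/k^2)$. ∎

## 3. Circuits that avoid any small set

For a closed axis-parallel rectangle $H$, let $H^+$ be the rectangle obtained by moving each side outwards by $n/10$. A *circuit around $H$* is a simple closed curve, made of edges of $\mathbb Z^2$, that lies in $H^+\setminus H$ and has $H$ inside it.

**Lemma 2.** *Consider bond percolation on $\mathbb Z^2$ with parameter $p>1/2$. There are $a,\delta>0$ such that, for all large $n$ and each such rectangle $H\subset R_n$, the following event has probability at least $1-e^{-an}$.*

> $\mathcal A(H)$: *for every set $Z\subset\mathbb R^2$ of at most $\delta n$ points, there is an open circuit around $H$ at Euclidean distance greater than 1 from $Z$.*

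**Proof.** Fix $q\in(1/2,p)$ and first consider percolation with parameter $q$. Take the faces of $\mathbb Z^2$ (closed unit squares) that meet $H$, together with all faces dual-connected to them. If all of these lie in $H^+$, then the outer boundary of their union is an open circuit around $H$. Otherwise, one of the at most $32n^2$ faces meeting $H$ is dual-connected to a face whose centre is at $\ell^\infty$-distance at least $n/10-1$ from its own. By Kesten's theorem there is $a>0$ such that, for large $n$,

$$
\mathbb P_q(\text{there is no open circuit around }H)\le e^{-2an}. \tag{2}
$$

Now sample percolation with parameter $p$, and then close each open edge independently with probability $\rho=1-q/p$. The result is percolation with parameter $q$.

Suppose that $\mathcal A(H)$ fails in the first configuration. At most 24 edges come within distance 1 of any given point. So there is a set of at most $24\delta n$ edges that contains an edge of every open circuit around $H$. Given the first configuration, all edges of this set are closed in the second with probability at least $\rho^{24\delta n}$, and in that case no open circuit around $H$ remains. By (2),

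$$
\rho^{24\delta n}\,\mathbb P_p\bigl(\mathcal A(H)\text{ fails}\bigr)\le e^{-2an}.
$$

Choose $\delta$ so that $\rho^{24\delta}=e^{-a}$. ∎

## 4. Both graphs follow the circuits of a Bernoulli percolation

In model (P), let $G=(V,E)$ be the graph on $\mathbb Z^2$ formed by all open edges.

In model (D), let $G=(V,E)$ be the Delaunay triangulation of a Poisson process $\Pi$ of intensity 4. This change of intensity is harmless when $n$ is large, since scaling by $1/2$ turns $R_n$ at intensity 1 into $R_{n/2}$ at intensity 4. We use the following standard facts, which hold almost surely. The Voronoi cells are compact convex polygons, and every bounded set meets finitely many of them. Two cells that intersect share an edge, because no four points of $\Pi$ are cocircular. The graph $G$ is planar, infinite, connected and locally finite.

**Lemma 3.** *In each model one can define a Bernoulli bond percolation on $\mathbb Z^2$, with parameter greater than $1/2$, such that every open circuit $\Gamma$ has an associated set $S(\Gamma)\subset V$ with the following properties:*

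1. *$S(\Gamma)$ is connected in $G$;*
2. *every point of $\Gamma$ is within distance 1 of $S(\Gamma)$, and every point of $S(\Gamma)$ is within distance 1 of $\Gamma$;*
3. *$S(\Gamma)$ meets every path of $G$ from a vertex inside $\Gamma$ to a vertex outside $\Gamma$.*

**Proof.** In (P), use the given percolation and let $S(\Gamma)$ be the vertex set of $\Gamma$.

In (D), associate with each edge $e$ of $\mathbb Z^2$ the square that has $e$ as a diagonal. Call $e$ open if the interior of this square contains a point of $\Pi$. These interiors are disjoint and have area $1/2$, so we obtain Bernoulli percolation with parameter $1-e^{-2}>4/5$. Let $S(\Gamma)$ be the set of points of $\Pi$ whose Voronoi cells meet $\Gamma$.

The cells of $S(\Gamma)$ are finitely many closed sets, each meeting the connected set $\Gamma$ and together covering it. So they cannot be split into two nonempty families with disjoint unions. This is property 1.

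Every $y\in\Gamma$ lies in a square of diameter 1 that contains a point of $\Pi$. So $|y-v|\le1$ whenever $y$ lies in the cell of $v$. This gives property 2.

For a path as in property 3, the union of the cells of its vertices is connected and has points both inside and outside $\Gamma$. So one of these cells meets $\Gamma$. ∎

## 5. Proof of the Theorem

### Large $n$

Let

$$
H_1=[-2.6n,\,1.9n]\times[-0.6n,\,0.6n],\qquad H_2=[-2.8n,\,2.8n]\times[-0.8n,\,0.8n].
$$

Then $B_1\subset H_1$ and $H_2^+\subset R$. For $n\ge10$, the 1-neighbourhood of $H_1^+$ lies in $H_2$. The right side of $H_1$ passes through $B_2$. Put

$$
U=V\cap R,\qquad K=V\cap H_2,\qquad B=V\cap B_2 .
$$

In (P) we always have $|U|\le100n^2$. In (D), $|U|$ is Poisson with mean $48n^2$, so Markov's inequality applied to $e^{|U|}$ gives

$$
\mathbb P(|U|>100n^2)\le e^{(48(e-1)-100)n^2}\le e^{-n^2}.
$$

Apply Lemma 2 to the percolation of Lemma 3. For large $n$, the three events

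$$
\mathcal A(H_1),\qquad \mathcal A(H_2),\qquad |U|\le100n^2
$$

all hold with probability at least $1-2e^{-an}-e^{-n^2}\ge1-e^{-an/2}$. Assume that they do.

By planarity, $M=|E(U)|\le3|U|\le300n^2$. Let $k=\lceil\delta n/2\rceil$, so that $k+1\le\delta n$ for large $n$. Let $x\in B_1$ be any vertex in an infinite component of $G$. We check the hypotheses of Lemma 1.

**(a)** Suppose that a path from $K$ to $V\setminus U$ has at most $k$ edges, and let $Z$ be its vertex set. By $\mathcal A(H_2)$ there is an open circuit $\Gamma$ around $H_2$ at distance greater than 1 from $Z$. By property 2, $S(\Gamma)$ is disjoint from $Z$. But the path starts inside $\Gamma$ and ends outside it, which contradicts property 3.

**(b)** Given $\gamma$ and $Z$, use $\mathcal A(H_1)$ to choose an open circuit $\Gamma$ around $H_1$ at distance greater than 1 from $Z$. By property 2, $S(\Gamma)\subset K\setminus Z$. By property 3, $S(\Gamma)$ meets $\gamma$. The circuit $\Gamma$ meets the positive horizontal axis at a point of $[1.9n,2n]\times\{0\}$, so by property 2 the set $S(\Gamma)$ also meets $B$. By property 1 it contains a path from $\gamma$ to $B$.

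By Lemma 1, $R_n$ is $\kappa$-crossable with $\kappa=\exp(-1200/\delta^2)$. This proves the Theorem for all $n$ greater than some $n_0\geq 1$.

### Bounded $n$

For $1\le n\le n_0$ we only need to adjust the constants. Return to intensity 1 in (D). Let $\mathcal E$ be the following event, which has positive probability: in (P), all lattice edges in $R_{n_0}$ are open; in (D), every point of $R_{n_0}$ is within distance $1/4$ of $\Pi$.

On $\mathcal E$, for every $n\in[1,n_0]$, every vertex $x\in B_1$ is joined to $B_2$ by a simple path in $R_n$. In (P), take a horizontal path. In (D), follow the cells that meet the segment from $x$ to the centre of $B_2$, as in Lemma 3. The walk follows this path with probability at least

$$
X=\prod_{v\in V\cap R_{n_0}}\frac1{\deg v}>0 .
$$

Decrease $\kappa$ until $\eta=\mathbb P(\mathcal E\cap\{X\ge\kappa\})$ is positive. Then decrease $c$ until $c\le 1$ and $1-e^{-cn_0}\le\eta$. The Theorem now holds for all $n\ge1$. ∎

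## 6. The exponent is optimal for percolation

This section is not needed for the Theorem.

**Proposition.** *In model (P) with $1/2<p<1$ there is $C<\infty$ such that, for all $\kappa>0$ and $n\ge1$,*

$$
\mathbb P(R_n\text{ is not }\kappa\text{-crossable})\ge e^{-Cn}.
$$

**Proof.** Let $m=\lfloor n\rfloor+1$ and let $D$ be the boundary of $R_m$, which is disjoint from $R_n$. Fix a lattice point $x\in B_1$, and let $\sigma$ be the vertical segment from $x$ up to $D$.

With probability at least $\mathbb P_p(0\leftrightarrow\infty)>0$, some vertex of $D$ is joined to infinity by open edges not contained in $R_m$. Independently of this, consider the event that all edges of $D\cup\sigma$ are open and all other edges at vertices of $\sigma\setminus D$ are closed. It prescribes the states of $O(n)$ edges in $R_m$, so it has probability at least $e^{-C'n}$.

When both events occur, $x$ is in the infinite cluster, and the walk from $x$ stays on $\sigma$ until it has left $R_n$. So its crossing probability is zero. ∎

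I make no claim of optimality for model (D).

## References

[ACCFR] M. Aizenman, J. T. Chayes, L. Chayes, J. Fröhlich and L. Russo, On a sharp transition from area law to perimeter law in a system of random surfaces. *Comm. Math. Phys.* 92 (1983), 19–69.

[AP] P. Antal and A. Pisztora, On the chemical distance for supercritical Bernoulli percolation. *Ann. Probab.* 24 (1996), 1036–1048.

[Ba] M. T. Barlow, Random walks on supercritical percolation clusters. *Ann. Probab.* 32 (2004), 3024–3084.

[BLR] N. Berestycki, B. Laslier and G. Ray, Dimers and imaginary geometry. *Ann. Probab.* 48 (2020), 1–52.

[BS] P. Bella and M. Schäffner, Local boundedness and Harnack inequality for solutions of linear non-uniformly elliptic equations. arXiv:1901.07958.

[Gr] G. Grimmett, *Percolation*, 2nd ed. Springer, 1999.

[Gra] S. Granlund, Harnack's inequality in the borderline case. *Ann. Acad. Sci. Fenn. Ser. A I Math.* 5 (1980), 159–163.

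[Ke] H. Kesten, The critical probability of bond percolation on the square lattice equals 1/2. *Comm. Math. Phys.* 74 (1980), 41–59.

[LSS] T. M. Liggett, R. H. Schonmann and A. M. Stacey, Domination by product measures. *Ann. Probab.* 25 (1997), 71–95.

[Mo] J. Moser, On Harnack's theorem for elliptic differential equations. *Comm. Pure Appl. Math.* 14 (1961), 577–591.

[RY] G. Ray and T. Yu, Quantitative Russo–Seymour–Welsh for random walk on random graphs and decorrelation of UST. arXiv:2106.10323.

[Sa] A. Sapozhnikov, Random walks on infinite percolation clusters in models with long-range correlations. arXiv:1410.0605.
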